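\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A short proof of the existence of multiple nonradial solutions
for an elliptic problem with singular and decaying radial potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rolando proved that the equation
\[
-\triangle u+\frac{A}{|x|^{\alpha}}u=f(u)\quad\text{in }\R^N,
\]
with a nonlinearity of double-power growth, has a radial solution and several
nonradial ones when $A$ is large. We give a short and self-contained proof of
this theorem. The solutions are found by direct minimization, and no critical
point theory is needed. The radial energy is bounded from below by evaluating
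two inequalities at one radius, and the nonradial energy is bounded from above
by a tent function around a sphere. The proof also shows that no two of the
solutions differ by an orthogonal transformation.
\end{abstract}

\section{Introduction and main result}

Given $N\ge3$, $A,\alpha>0$ and a continuous function $f$, we study the problem
\begin{equation}
-\triangle u+\frac{A}{|x|^{\alpha}}u=f(u)\ \text{ in }\R^N,\qquad
u\in H,\quad u\ge0,\quad u\ne0. \tag*{$(\mathcal P)$}
\end{equation}
Here $H:=D^{1,2}(\R^N)\cap L^2(\R^N,|x|^{-\alpha}dx)$ is the Hilbert space with
\[
(u,v):=\int\Big(\nabla u\cdot\nabla v+\frac{A}{|x|^\alpha}uv\Big),\qquad
\|u\|^2:=(u,u).
\]
The equation is understood weakly: $(u,\varphi)=\int f(u)\varphi$ for every
$\varphi\in H$.

For $f(u)=u^{p-1}$, radial solutions have been studied by several authors,
among them \cite{T,BR,SWW}. In particular, when $\alpha<2N-2$ they exist for
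$p$ strictly between $2^*:=2N/(N-2)$ and $2(2N-2+\alpha)/(2N-2-\alpha)$; the
introduction of \cite{R} surveys the existence and nonexistence results.
Nonradial solutions were found by Terracini \cite{T} for $N\ge4$, $\alpha=2$,
$p=2^*$ and large $A$. Rolando \cite{R} obtained them for $\alpha\ne2$ under
the following hypotheses, in which $F(s):=\int_0^sf$:
\begin{itemize}
\item[$(\mathbf f_{p_1,p_2})$] $|f(s)|\le M\min\{s^{p_1-1},s^{p_2-1}\}$ for
$s>0$, with $M>0$ and $2<p_1<2^*<p_2$;
\item[$(\mathbf f_1)$] $\theta F(s)\le f(s)s$ for $s>0$, with $\theta>2$;
\item[$(\mathbf f_2)$] $F(s)>0$ for $s>0$;
\item[$(\mathbf f_3)$] $f(s)/s$ is strictly increasing for $s>0$;
\item[$(\mathbf f_4)$] $F(s)/s^\mu$ is decreasing for $s>0$, for some $\mu>2$.
\end{itemize}
Let $0<\alpha<2N-2$, $\alpha\neq2$. Put $\bar p:=p_1$ if $\alpha<2$ and
$\bar p:=p_2$ if $\alpha>2$, and define
\begin{equation}\label{beta}
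\beta:=\min\Big\{\frac{N-1}{\alpha},\ \frac{N-2}{2-\alpha}\,
\frac{2^*-\bar p}{\bar p-2}\Big\}>0,\qquad
\nu:=\Big\lceil 2\beta-\frac{N}{\alpha}(2-\alpha)^+\Big\rceil-1 .
\end{equation}
This $\nu$ is the integer defined in \cite{R}, with its two cases written as one.

\begin{theorem}[{\cite[Theorem 1.1]{R}}]\label{main}
Suppose that $N\ge4$, $2/(N-1)<\alpha<2N-2$, $\alpha\ne2$, and that $f$ is
continuous and satisfies $(\mathbf f_1)$--$(\mathbf f_4)$ and
$(\mathbf f_{p_1,p_2})$, where
\[
p_1<2\,\frac{\alpha^2(N-1)-2\alpha(N-1)+4N}{\alpha^2(N-1)-2\alpha(N+1)+4N}
\ \text{ if }\alpha<2,\qquad
p_2>2\,\frac{2N+2-\alpha}{2N-2-\alpha}\ \text{ if }\alpha>2 .
\]
Then, for all sufficiently large $A$, problem $(\mathcal P)$ has a radial
solution and $\nu$ different nonradial solutions.
\end{theorem}

Our aim is a simpler proof of this theorem. The argument yields the following
more precise statement, from which Theorem~\ref{main} follows in one line. We
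call $u$ and $v$ \emph{equivalent} if $v=u\circ S$ for some $S\in O(N)$.

\begin{theorem}\label{precise}
Suppose that $N\ge3$, $0<\alpha<2N-2$, $\alpha\ne2$, and that $f$ is continuous
and satisfies $(\mathbf f_{p_1,p_2})$, $(\mathbf f_1)$ and $(\mathbf f_3)$. Then
$(\mathcal P)$ has a radial solution for every $A>0$. For all sufficiently large
$A$ it also has a nonradial $O(K)\times O(N-K)$-invariant solution $u_K$ for
each integer $K$ with $2\le K<1+\alpha\beta$, and no two of the $u_K$ are
equivalent.
\end{theorem}

The proof in \cite{R} applies the Mountain Pass Theorem and the principle of
symmetric criticality in the spaces of $O(K)\times O(N-K)$-invariant functions.
It takes the compact embeddings from \cite{AP}, the theory of
$L^{p_1}+L^{p_2}$ from \cite{BPR}, and the radial solution from \cite{SWW}. The
mountain-pass levels are estimated through functions supported in thin sectors,
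dilated differently for $\alpha<2$ and $\alpha>2$. The only other proof we know
is in \cite{R2}. It uses the same scheme, together with a theorem on bounded
Palais--Smale sequences, in order to remove $(\mathbf f_1)$ and weaken
$(\mathbf f_3)$ and $(\mathbf f_4)$. We do not treat that extension.

From \cite{R} we keep the idea of comparing symmetric levels with the radial
one, but we use none of the results just listed. A single minimization produces
both the radial and the nonradial solutions, and each of the two level estimates
takes a few lines, with no distinction between $\alpha<2$ and $\alpha>2$.

We minimize in cones rather than subspaces because of the way solutions are
counted. In the arXiv version of \cite{R}, compactness is proved for
$2\le K\le N-2$, whereas the last step uses $K=2,\dots,\nu+1$; and $\nu=N-2$ can
occur, for instance when $N=4$, $\alpha=5/2$, $p_2=6$. Moreover, the symmetries
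with indices $K$ and $N-K$ are conjugate. This does not affect the literal
statement of Theorem~\ref{main}, since rotating a nonradial solution gives
others. We avoid that shortcut: one reflection inequality covers $K=N-1$ and
distinguishes $K$ from $N-K$.

Several ingredients have earlier sources. Comparing the symmetries
$O(K)\times O(N-K)$ goes back to Li's work on annuli \cite{Li}, and solutions
concentrating on spheres are familiar from semiclassical problems \cite{BDV}.
Invariant cones of functions monotone in an angle are used in
\cite{BCNW1,CM,BCNW2,Le}. The closest of these works is \cite{BCNW2}, where they
give nonequivalent solutions in exterior domains, including for $K=N-1$. Our
cones replace the sign condition on the angular derivative by a comparison
across two mirrors, so the equation need not be differentiated; \cite{Le} uses a
test function like that of Lemma~\ref{inv} for the differentiated equation.
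Lemma~\ref{compact} follows Lions' method of disjoint rotated copies
\cite{Lions}, inequality \eqref{strauss} is a weighted form of Strauss' lemma
\cite{S}, and Lemma~\ref{exist} adapts Nehari's original argument for ordinary
differential equations \cite{Ne}.

Section~\ref{sec:pre} introduces the cones and the levels $m_A$ and $c_{A,K}$.
These are estimated in Sections~\ref{sec:m} and~\ref{sec:c}, and
Section~\ref{sec:proof} completes the proof.

\begin{example}
Take $N=5$, $\alpha=6$ and $f(s)=\min\{s^2,s^{13}\}$ for $s\ge0$. Then
$\beta=2/3$ and $\nu=1$, while Theorem~\ref{precise} gives three nonequivalent
nonradial solutions.
\end{example}

\noindent\textbf{Notations.} Integrals without a domain are over $\R^N$, and
$\sigma_d$ is the area of the unit sphere of $\R^d$. The letters $c,C$ denote
positive constants, which in Sections~\ref{sec:m} and~\ref{sec:c} do not depend
on $A$. Besides basic properties of Sobolev functions, we use only the Riesz and
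Rellich theorems and the classical inequalities
\[
\|u\|_{L^{2^*}}\le C\|\nabla u\|_{L^2},\qquad
\int\frac{u^2}{4|x|^2}\le\int|\nabla u|^2,\qquad
\|u-u_Q\|_{L^{2^*}(Q)}\le C\|\nabla u\|_{L^2(Q)}
\]
of Sobolev, Hardy and Poincar\'e. Here $u\in D^{1,2}(\R^N)$, $Q$ is a unit cube
and $u_Q$ is the mean of $u$ on $Q$.

\section{Preliminaries}\label{sec:pre}

From now on we assume the hypotheses of Theorem~\ref{precise}. For $2\le K\le N$
write $x=(y,z)\in\R^K\times\R^{N-K}$, and let $H_K$ be the space of
$O(K)\times O(N-K)$-invariant functions in $H$. Let $\tau\in O(N)$ exchange
$x_1$ and $x_N$, and set
\[
\Omega:=\{|x_1|>|x_N|\},\qquad
\cC_K:=\{u\in H_K:\ u\ge0,\ \ u\ge u\circ\tau\text{ a.e. in }\Omega\}.
\]
The cone $\cC_K$ is closed and convex, hence weakly closed. It contains
$\cC_N$, which consists of the nonnegative radial functions in $H$.

\begin{lemma}\label{distinct}
Nonradial functions in cones $\cC_K$ with different indices are not equivalent.
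\end{lemma}

\begin{proof}
Let $u\in\cC_K$ be nonradial. Then $u\ne u\circ\tau$. Otherwise $u$ would be
invariant under all permutations of the coordinates and all rotations of the
$(x_1,x_2)$-plane, and these generate $O(N)$. By symmetry, the matrix
$\big(\int u\,x_ix_je^{-|x|}\big)_{i,j}$ is diagonal, with $K$ entries equal to
some $a$ followed by $N-K$ entries equal to some $b$, and
\[
a-b=\int_\Omega(u-u\circ\tau)(x_1^2-x_N^2)e^{-|x|}>0 .
\]
So $K$ is the multiplicity of its largest eigenvalue. Equivalent functions have
conjugate matrices.
\end{proof}

Put $g(s):=f(s)/s$ for $s>0$ and $g(0):=0$. The function $g$ is continuous and
strictly increasing on $[0,\infty)$, so $f$ and $F$ are nonnegative and strictly
increasing there. Moreover
\begin{equation}\label{growth}
F(s)\le f(s)s=g(s)s^2\le Ms^p\qquad\text{for }s\ge0,\ p\in[p_1,p_2].
\end{equation}
By $(\mathbf f_1)$, $F(s)/s^\theta$ is nondecreasing. Hence
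$g(s)\ge F(s)/s^2\to\infty$ as $s\to\infty$. For $0\le u\in H$ define
\[
I(u):=\frac12\|u\|^2-\int F(u),\qquad
\cN:=\Big\{u\in H\setminus\{0\}:\ u\ge0,\ \|u\|^2=\int f(u)u\Big\}.
\]
These integrals are finite by \eqref{growth} with $p=2^*$, and $\cN$ contains
every solution of $(\mathcal P)$. The Sobolev inequality gives
$\|u\|^2\le C\|u\|^{2^*}$ on $\cN$. Together with $(\mathbf f_1)$, this shows that
\begin{equation}\label{coercive}
I(u)\ge\Big(\frac12-\frac1\theta\Big)\|u\|^2\ge c\qquad\text{for }u\in\cN.
\end{equation}
If $0\le u\in H$ and $u\ne0$, then
$\frac{d}{dt}I(tu)=t\big(\|u\|^2-\int g(tu)u^2\big)$, and the last integral
increases continuously and strictly from $0$ to $\infty$. Therefore
\begin{equation}\label{ray}
\text{exactly one $t>0$ satisfies $tu\in\cN$, and it maximizes $I(tu)$.}
\end{equation}
The levels to be compared are
\[
c_{A,K}:=\inf_{\cN\cap\cC_K}I,\qquad m_A:=c_{A,N}.
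\]

For $0\le u\in H$ we have $f(u)\in L^{2^*/(2^*-1)}$. By the Riesz theorem there
is a unique $Tu\in H$ such that
\[
(Tu,\varphi)=\int f(u)\varphi\qquad\text{for all }\varphi\in H .
\]
The solutions of $(\mathcal P)$ are exactly the nonzero fixed points of $T$.

\begin{lemma}\label{inv}
$T(\cC_K)\subset\cC_K$.
\end{lemma}

\begin{proof}
Let $u\in\cC_K$ and $v:=Tu$. Testing with $v^-$ gives $v\ge0$. By uniqueness,
$T(u\circ S)=v\circ S$ for all $S\in O(N)$, so $v\in H_K$. As $v$ is even in each
coordinate, $w:=v\circ\tau-v$ is odd under the reflections in both hyperplanes
$x_1=\pm x_N$. It thus has zero trace on $\partial\Omega$, and
$\varphi:=w^+\mathbf 1_\Omega$ belongs to $H$. Since $f$ is increasing,
\[
\|\varphi\|^2=(w,\varphi)=\int_\Omega\big(f(u\circ\tau)-f(u)\big)\varphi\le0 .
\]
Hence $w\le0$ in $\Omega$.
\end{proof}

\section{Estimate of $m_A$}\label{sec:m}

\begin{proposition}\label{lower}
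$m_A\ge cA^\beta$ for every $A>0$.
\end{proposition}

\begin{proof}
Let $u\in\cN$ be radial, and regard it as a locally absolutely continuous
function of $r=|x|>0$. Put $W(r):=(2r)^{-2}+Ar^{-\alpha}$. Hardy's inequality
gives
\[
\int Wu^2\le\|u\|^2=\int g(u)u^2 .
\]
So there is a radius $r$ at which $W(r)\le g(u(r))$. By \eqref{growth},
\begin{equation}\label{point}
W(r)\le Mu(r)^{p-2}\qquad\text{for all }p\in[p_1,p_2].
\end{equation}
On the other hand $u(r)^2\le\int_r^\infty2u|u'|\,ds$, because
$\liminf_{s\to\infty}u(s)=0$. Since $\alpha<2N-2$, the function
$s^{N-1}W(s)^{1/2}$ is increasing, and so
\begin{equation}\label{strauss}
r^{N-1}W(r)^{1/2}u(r)^2\le\int_r^\infty2W^{1/2}u|u'|\,s^{N-1}ds
\le\frac1{\sigma_N}\int\big(|\nabla u|^2+Wu^2\big)\le\frac2{\sigma_N}\|u\|^2 .
\end{equation}
By \eqref{beta} and the intermediate value theorem, some $p$ between $2^*$ and
$\bar p$ satisfies
\[
\frac{N-2}{2-\alpha}\,\frac{2^*-p}{p-2}=\beta,\qquad\text{that is,}\qquad
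\frac12+\frac2{p-2}=\beta+\frac{\delta}{2},
\]
where $\delta:=N-1-\alpha\beta\ge0$. With this $p$, \eqref{point} and
\eqref{strauss} give
\[
\|u\|^2\ge c\,r^{N-1}W(r)^{\beta+\delta/2}
\ge c\,r^{N-1}(Ar^{-\alpha})^\beta(2r)^{-\delta}=c\,2^{-\delta}A^\beta .
\]
The claim follows from \eqref{coercive}.
\end{proof}

\section{Estimate of $c_{A,K}$}\label{sec:c}

The potential equals $1$ at the radius $R:=A^{1/\alpha}$. We place a tent of
fixed height and width around a $(K-1)$-dimensional sphere of that radius.

\begin{proposition}\label{upper}
If $2\le K\le N-1$ and $A\ge4^\alpha$, then $c_{A,K}\le CA^{(K-1)/\alpha}$.
\end{proposition}

\begin{proof}
Let $d$ be the distance from the sphere $\{|y|=R,\ z=0\}$, so that
\[
d^2=(|y|-R)^2+|z|^2=|x|^2-2R|y|+R^2,
\]
and let $w:=(2-d)^+$. On $\Omega$ the map $\tau$ preserves $|x|$ and does not
increase $|y|$, so $w\in\cC_K$. Since $R\ge4$, polar coordinates in $y$ show that
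the volumes of $\{d<1\}$ and $\{d<2\}$ lie between $cR^{K-1}$ and $CR^{K-1}$. On
$\{d<2\}$ we have $|\nabla w|\le1$, $w\le2$ and $A|x|^{-\alpha}\le2^\alpha$,
while $w\ge1$ on $\{d<1\}$. Hence, by \eqref{ray},
\[
c_{A,K}\le\max_{t>0}I(tw)\le R^{K-1}\sup_{t>0}\big(Ct^2-cF(t)\big).
\]
The supremum does not depend on $A$, and it is finite because
$F(t)/t^2\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{precise}}\label{sec:proof}

In the next two lemmas, $A>0$ and $2\le K\le N$ are fixed.

\begin{lemma}\label{compact}
If $u_n\in\cC_K$ and $u_n\rightharpoonup u$ in $H$, then
$\int F(u_n)\to\int F(u)$ and $\int f(u_n)u_n\to\int f(u)u$.
\end{lemma}

\begin{proof}
The integrands are bounded by $MG(u_n)$, where
$G(s):=\min\{|s|^{p_1},|s|^{p_2}\}$. Since $p_1<2^*$, Rellich's theorem gives
convergence of the integrals over bounded sets. It therefore suffices to show,
for each $j$, that $\int_{|x_j|>\rho}G(v)\to0$ as $\rho\to\infty$, uniformly for
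$v$ in a bounded subset of $\cC_K$. By symmetry we may take $j=1$ or $j=N$. The
second case follows from the first, because $\tau$ maps
$\{|x_1|>\rho\ge|x_N|\}\subset\Omega$ onto $\{|x_N|>\rho\ge|x_1|\}$, and
$v\circ\tau\le v$ in $\Omega$.

Let $\rho\ge2$, tile $\{|x_1|>\rho\}$ by unit cubes $Q$, and put
$e_Q:=\int_Q(|\nabla v|^2+v^{2^*})$. Then $\sum_Qe_Q\le C$. Each $Q$ has at least
$c\rho$ disjoint images under rotations of the $(x_1,x_2)$-plane. These rotations
leave $v$ invariant, so $e_Q\le C/\rho$. From $G(a+b)\le G(2a)+G(2b)$ and the
inequalities of H\"older and Poincar\'e we get
\[
\int_QG(v)\le(2v_Q)^{p_2}+2^{p_1}\int_Q|v-v_Q|^{p_1}
\le C\big(e_Q^{p_2/2^*}+e_Q^{p_1/2}\big)\le C\rho^{-\gamma}e_Q,
\]
where $\gamma:=\min\{p_2/2^*,p_1/2\}-1>0$. Summing over $Q$ gives
$\int_{|x_1|>\rho}G(v)\le C\rho^{-\gamma}$.
\end{proof}

\begin{lemma}\label{exist}
Problem $(\mathcal P)$ has a solution $u_K\in\cC_K$ with $I(u_K)=c_{A,K}$.
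\end{lemma}

\begin{proof}
By \eqref{coercive}, a minimizing sequence $u_n\in\cN\cap\cC_K$ is bounded, so we
may assume $u_n\rightharpoonup u_0\in\cC_K$. Lemma~\ref{compact} gives
$\int f(u_0)u_0=\lim\|u_n\|^2>0$, so $u_0\ne0$. Choose $t_0>0$ with
$u:=t_0u_0\in\cN$. By Lemma~\ref{compact} and \eqref{ray},
\[
I(u)\le\liminf I(t_0u_n)\le\lim I(u_n)=c_{A,K}.
\]
Thus $u$ is a minimizer. It remains to show that $v:=Tu$ equals $u$.

We have $(v,u)=\int f(u)u=\|u\|^2$. Hence $v\ne0$ and
$\|v\|^2=\|u\|^2+\|v-u\|^2$. Since $v^2\ge2uv-u^2$,
\[
\int g(u)v^2\ge2\int f(u)v-\int f(u)u=2\|v\|^2-\|u\|^2=\|v\|^2+\|v-u\|^2 .
\]
As $g$ is increasing,
$F(b)-F(a)=\int_a^bg(s)s\,ds\ge\frac12g(a)(b^2-a^2)$ for all $a,b\ge0$. Take
$a=u(x)$ and $b=tv(x)$, integrate, and use $\int g(u)u^2=\|u\|^2$. For every
$t>0$ this gives
\[
I(tv)\le I(u)+\frac{t^2}2\Big(\|v\|^2-\int g(u)v^2\Big)
\le I(u)-\frac{t^2}2\|v-u\|^2 .
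\]
By Lemma~\ref{inv} and \eqref{ray}, $tv\in\cN\cap\cC_K$ for some $t>0$. The
minimality of $u$ then forces $v=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Lemma~\ref{exist} with $K=N$ gives a radial solution. Now let
$2\le K<1+\alpha\beta$; then $K\le N-1$ because $\alpha\beta\le N-1$. By
Propositions~\ref{lower} and~\ref{upper}, for large $A$ and each of these
finitely many $K$,
\[
I(u_K)=c_{A,K}\le CA^{(K-1)/\alpha}<cA^\beta\le m_A .
\]
So the solutions $u_K$ are not radial. By Lemma~\ref{distinct}, no two of them
are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $0<\beta<N/\alpha$, we have
\[
\nu<2\beta-\frac N\alpha(2-\alpha)^+\le2\beta-(2-\alpha)\beta=\alpha\beta .
\]
Hence Theorem~\ref{precise} applies to $K=2,\dots,\nu+1$.
\end{proof}

\end{document}
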